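\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{(A\arabic{assumption})}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}
\title{Krein signature and strong stability of $\PT$-symmetric states}
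\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernyavsky and Pelinovsky found a necessary condition for the instability bifurcation from a non-degenerate defective double eigenvalue in the $\PT$-symmetric nonlinear Schr\"odinger equation. We define their Krein signature intrinsically and extend the condition to all multiplicities and Jordan structures, without the non-degeneracy assumption. For decaying and confining potentials we obtain a necessary and sufficient condition: a nonzero isolated imaginary eigenvalue becomes unstable under some arbitrarily small $\PT$-symmetric change of the potential if and only if it is {\em not simple}. We also prove that any two adjacent simple eigenvalues can be driven to an instability bifurcation. Hence the necessary condition holds only for a signature that alternates along the imaginary axis. An example shows that it fails for the signature continued from the Hamiltonian limit.
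\end{abstract}
\end{frontmatter}

\section{Introduction}

Wave equations in which gain on one side is mirrored by loss on the other are invariant under the product of parity $\mathcal{P}$ and time reversal $\mathcal{T}$. Such equations arise in optics and in the theory of Bose--Einstein condensates \cite{bender,KYZ}. Their stationary states often lose stability in the way familiar from conservative systems: two imaginary eigenvalues of the linearization meet and leave the imaginary axis.

For Hamiltonian systems this event is governed by the Krein signature \cite{KP,mackay}. By the theory of Krein, Gelfand and Lidskii \cite{YS}, a nonzero imaginary eigenvalue is {\em strongly stable}, that is, it stays on the axis under all small Hamiltonian perturbations, if and only if the energy is definite on its generalized eigenspace. Collisions of eigenvalues of the same signature are therefore harmless.

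Several analogues are known for linear $\PT$-symmetric problems. Nixon and Yang \cite{NY} obtained the necessary condition of opposite signatures for the linear Schr\"odinger equation. Zhang, Qin and Xiao \cite{ZQX} showed that every $\PT$-symmetric matrix is Hermitian for some indefinite metric. For a metric that does not depend on the parameters, Starkov, Fistul and Eremin \cite{SFE} observed that exceptional points of higher order are formed by levels of alternating signature.

Less is known for the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{NLS}
i\partial_t\psi+\partial_x^2\psi-U(x)\psi+g|\psi|^2\psi=0,\qquad U=V+i\gamma W,
\end{equation}
where $g=\pm1$, $\gamma\in\R$, $V$ is real and even, and $W$ is real and odd. Chernyavsky and Pelinovsky \cite{CP} introduced a Krein quantity for its linearization by pairing an eigenvector with an adjoint eigenvector; see also the review \cite{CKP}. Their main theorem concerns a defective double eigenvalue that satisfies a non-degeneracy condition. Such an eigenvalue splits into a complex pair on one side of the bifurcation point and into two imaginary eigenvalues of opposite signatures on the other side. The sign of the adjoint eigenvector is free, and it is fixed in \cite{CP} by continuation from $\gamma=0$. Semi-simple eigenvalues are left there as an open problem.

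The present paper gives the following results.
\begin{itemize}
\item The sign of the adjoint eigenvector has a canonical choice which needs no continuation. With this choice the signatures alternate at every coalescence, whatever its multiplicity, Jordan structure or degeneracy (Theorem~\ref{th-1}).
\item For decaying and confining potentials, including both examples of \cite{CP}, a nonzero isolated imaginary eigenvalue is strongly stable under $\PT$-symmetric changes of $U$ if and only if it is simple (Theorem~\ref{th-2}). This includes the semi-simple case.
\item Any two adjacent simple eigenvalues can be brought to a non-degenerate instability bifurcation by changing $U$ on an arbitrarily short interval and its mirror image (Theorem~\ref{th-3}). Thus no definition of signature gives a better necessary condition than Theorem~\ref{th-1}.
\item Under the assumptions of \cite{CP}, two eigenvalues whose signatures continued from $\gamma=0$ are both positive can produce an instability bifurcation (Theorem~\ref{th-4}).
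\end{itemize}
For arbitrary real matrices the analogue of Theorem~\ref{th-2} is elementary. The difficulty here is that only the potential is varied, and the stationary state has to follow it.

We use the Evans function and the classical formula for its derivative \cite{AGJ,KP}. An Evans function was applied to $\PT$-symmetric modes in \cite{ZKK}, and its relation to the Hamiltonian Krein signature is examined in \cite{KM}. We recover the potential from a prescribed state, as is done in constructions of exact solutions \cite{BZK}. The spectral problem then becomes a control system in $x$. To this system we apply relaxation \cite{AS} and the combination of Lie brackets with polynomial approximation known from ensemble control \cite{KL,ABS}.

Section~\ref{sec-2} contains the assumptions and the definition of the signature. Section~\ref{sec-3} extends the necessary condition. Section~\ref{sec-4} studies deformations of the potential, which are used in Sections~\ref{sec-5} and~\ref{sec-6} to prove Theorems~\ref{th-2} and~\ref{th-3}. Section~\ref{sec-7} gives the example, and Section~\ref{sec-8} lists what remains open.

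\section{Stationary states, Evans function, and Krein signature}
\label{sec-2}

We write $\PT f(x)=\overline{f(-x)}$ and call $f$ $\PT$-symmetric if $\PT f=f$. A stationary state $\psi=\Phi(x)e^{-i\mu t}$ with $\mu\in\R$ solves
\begin{equation}\label{stat}
-\Phi''+U\Phi-g|\Phi|^2\Phi=\mu\Phi .
\end{equation}
The next two assumptions hold throughout the paper.

\begin{assumption}\label{A1}
The potential $U$ is continuous and $\PT$-symmetric, $V=\Re U$ is bounded below, and $\Im U(x)\to0$ as $|x|\to\infty$.
\end{assumption}

The operator $L_0=-\partial_x^2+V$ is then in the limit point case. It is self-adjoint on its maximal domain $D(L_0)\subset H^1(\R)$, and Green's formula has no boundary terms at infinity.

\begin{assumption}\label{A2}
The function $\Phi\in D(L_0)$ is a nonzero $\PT$-symmetric solution of \eqref{stat}.
\end{assumption}

In particular, $\Phi$ tends to zero at infinity and has isolated zeros. An {\em analytic family} consists of pairs $(U_s,\Phi_s)$ satisfying \ref{A1} and \ref{A2} with the same $\mu$, such that $U_s-U_0$ and $\Phi_s$ are real-analytic functions of $s$ with values in $C_0(\R)$. Continuation in $\gamma$, as in \cite{CP}, is a special case.

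With the eigenvalue of the linearization written as $\lambda=i\Omega$, the spectral stability problem for $v=(Y,Z)$ is
\begin{equation}\label{spec}
\cL v=\Omega\sigma_3v,
\end{equation}
where $\sigma_3=\diag(1,-1)$ and
\[
\cL=\begin{bmatrix}-\partial_x^2+U-\mu-2g|\Phi|^2&-g\Phi^2\\
-g\bar\Phi^2&-\partial_x^2+\bar U-\mu-2g|\Phi|^2\end{bmatrix}.
\]
From now on we call $\Omega$ itself the eigenvalue, so that {\em real} eigenvalues are neutrally stable and {\em non-real} eigenvalues mean instability. The spectrum is symmetric about both axes \cite{CP}. Hence it suffices to study real eigenvalues in the set
\[
\cG=\{\Omega>0:\ \mu\pm\Omega\notin\sigma_{\rm ess}(L_0)\},
\]
whose components we call {\em gaps}. The operator $\sigma_3\cL$ is a bounded and relatively compact perturbation of $\sigma_3(L_0-\mu)$, so its spectrum near $\cG$ is discrete.

We denote the algebraic and geometric multiplicities of an eigenvalue by $m$ and $d$. For $\Omega\in\cG$, adjoint eigenvectors are the solutions of $\cL^*v^\#=\Omega\sigma_3v^\#$. Since $\PT$ commutes with $\cL$, $\cL^*$ and $\sigma_3$, both eigenspaces have $\PT$-symmetric bases. For $d=1$ and $\PT$-symmetric $v$, $v^\#$, the Krein quantity of \cite{CP} is the real number
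\begin{equation}\label{K}
K=\langle v,\sigma_3v^\#\rangle .
\end{equation}
It changes sign with $v^\#$. We remove this ambiguity by means of the Evans function.

\begin{lemma}\label{lem-frame}
Let $I$ be a compact interval in a gap. For $\Omega$ in a complex neighborhood of $I$, the solutions of \eqref{spec} that belong to $L^2(0,\infty)$ form a two-dimensional space $S(\Omega)$ with a basis $e_1,e_2$ analytic in $\Omega$. In an analytic family the basis can be chosen continuous in $s$ near $s=0$.
\end{lemma}

\begin{proof}
Let $L_+$ be $-\partial_x^2+V$ on $(0,\infty)$ with the condition $u'(0)=iu(0)$. By Green's formula it has no real eigenvalues. For $\Omega\in I$ the operators $L_+-\mu\mp\Omega$ are Fredholm of index zero, hence invertible. The potential matrix $\cL-(L_0-\mu)$ tends to zero at infinity. Replace it by zero on $(0,R)$. If $R$ is large, the modified operator $\cL-\Omega\sigma_3$ with the condition $v'(0)=iv(0)$ is invertible for $\Omega$ near $I$ and small $s$. Therefore $v\mapsto v'(0)-iv(0)$ maps the $L^2$ solutions of the modified equation bijectively onto $\C^2$, and the inverse map is analytic. The two equations coincide for $x>R$.
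\end{proof}

We denote Cauchy data at the origin by bold letters,
\[
\mathbf v=(Y(0),Z(0),iY'(0),iZ'(0))^T .
\]
On these data $\PT$ acts by complex conjugation. Hence $\mathbf e_j^*(\Omega)=\overline{\mathbf e_j(\bar\Omega)}$ are the data of a basis of solutions in $L^2(-\infty,0)$. For real $\Omega$ we set
\begin{equation}\label{N}
N(\Omega)=[\Re\mathbf e_1,\Im\mathbf e_1,\Re\mathbf e_2,\Im\mathbf e_2],
\qquad \cE(\Omega)=\det N(\Omega).
\end{equation}
The matrix $N$ is the product of $[\mathbf e_1,\mathbf e_2,\mathbf e_1^*,\mathbf e_2^*]$ and a constant invertible matrix, which defines it for complex $\Omega$. For real $\Omega$, a change of basis with matrix $G$ multiplies $\cE$ by $|\det G|^2$. Thus the sign of $\cE$ does not depend on the basis.

\begin{lemma}\label{lem-mult}
The eigenvalues near $I$ are the zeros of $\cE$. At a zero $\Omega_0$, the order of the zero is $m$, and $d=\dim\ker N(\Omega_0)\le2$.
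\end{lemma}

\begin{proof}
Put $\omega=\Omega-\Omega_0$. The elements of $\ker(\sigma_3\cL-\Omega_0)^n$ correspond bijectively to the polynomials $\sum_{j<n}\omega^jv_j$ with $v_j\in D(L_0)^2$ that solve \eqref{spec} modulo $\omega^n$. On $(0,\infty)$ such a polynomial is, modulo $\omega^n$, a unique combination of $e_1,e_2$ with polynomial coefficients. Indeed, $v_0\in S(\Omega_0)$, so we can subtract the corresponding combination, divide by $\omega$, and use induction. The same holds on $(-\infty,0)$.

Matching at $x=0$ identifies $\ker(\sigma_3\cL-\Omega_0)^n$ with the kernel of $N$ modulo $\omega^n$. If $\diag(\omega^{m_1},\dots,\omega^{m_4})$ is the local Smith form of $N$, this kernel has dimension $\sum_j\min(n,m_j)$. It remains to take $n=1$ and $n$ large. The bound $d\le2$ follows from Lemma~\ref{lem-frame}.
\end{proof}

Let $\Omega_0\in\cG$ be an eigenvalue with $d=1$, and let $v$, $v^\#$ be $\PT$-symmetric. Define a nonzero linear form with real coefficients by
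\[
\ell(\xi)=\mathbf v^\#_3\xi_1+\mathbf v^\#_4\xi_2+\mathbf v^\#_1\xi_3+\mathbf v^\#_2\xi_4 .
\]
For $f$ in the maximal domain on the half-line, Green's formula reads
\begin{equation}\label{green}
\langle(\cL-\Omega_0\sigma_3)f,v^\#\rangle_{L^2(0,\infty)}=-i\ell(\mathbf f).
\end{equation}
Take $e\in S(\Omega_0)$ independent of $v$. By \eqref{green}, $\ell$ vanishes on $\mathbf v$, $\Re\mathbf e$ and $\Im\mathbf e$. These vectors are independent by Lemma~\ref{lem-mult}, so
\begin{equation}\label{orient}
\ell(\xi)=c\,\det[\mathbf v,\xi,\Re\mathbf e,\Im\mathbf e],\qquad c\in\R\setminus\{0\}.
\end{equation}
The sign of $c$ does not depend on $e$. It changes when either $v$ or $v^\#$ changes sign.

\begin{definition}\label{def-sig}
The {\em oriented Krein signature} $\sig(\Omega_0)$ of a simple eigenvalue $\Omega_0\in\cG$ is the sign of \eqref{K} for a pair $v,v^\#$ with $c>0$.
\end{definition}

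Two eigenvalues in one gap are called {\em adjacent} if there is no real eigenvalue between them.

\begin{lemma}\label{lem-sign}
We have $\sig(\Omega_0)=\sign\cE'(\Omega_0)$. Consequently, adjacent simple eigenvalues have opposite oriented signatures.
\end{lemma}

\begin{proof}
Choose the basis so that $e_1=v$ and $e_2=e$ at $\Omega_0$, and put $f=\partial_\Omega e_1(\Omega_0)$. Then $(\cL-\Omega_0\sigma_3)f=\sigma_3v$. By the $\PT$-symmetry, \eqref{green} and \eqref{orient},
\[
K=2\Re\langle\sigma_3v,v^\#\rangle_{L^2(0,\infty)}=2\ell(\Im\mathbf f)
=2c\det[\mathbf v,\Im\mathbf f,\Re\mathbf e,\Im\mathbf e].
\]
The last determinant is $\cE'(\Omega_0)$ because the second column of $N(\Omega_0)$ is zero. The derivative of a real function has opposite signs at consecutive simple zeros.
\end{proof}

\section{Necessary condition at an arbitrary coalescence}
\label{sec-3}

Consider an analytic family which has an eigenvalue $\Omega_0\in\cG$ at $s=0$. Let $A(s)=\sigma_3\cL(s)$, and let $\Pi(s)$ be the Riesz projection for the eigenvalues near $\Omega_0$. It is analytic in $s$ \cite[Ch.~VII]{Kato}. Put $\Pi=\Pi(0)$ and $X=\operatorname{ran}\Pi$, and let $\Lambda(s)$ be the inverse of $\Pi:\operatorname{ran}\Pi(s)\to X$. The restriction of $A(s)$ to $\operatorname{ran}\Pi(s)$ is similar to
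\begin{equation}\label{M}
M(s)=\Pi A(s)\Lambda(s)=A(0)|_X+\Pi\,(A(s)-A(0))\,\Lambda(s).
\end{equation}
In a $\PT$-symmetric basis of $X$ this is a real $m\times m$ matrix. The construction is the same for several parameters.

The left null vectors of $M(0)-\Omega_0$ are the functionals $\langle\cdot,\sigma_3v^\#\rangle$, and \eqref{M} gives
\begin{equation}\label{Mprime}
\langle M'(0)v,\sigma_3v^\#\rangle=\langle\cL'(0)v,v^\#\rangle .
\end{equation}
Let $v^{(i)}$ and $v^{\#(j)}$ be $\PT$-symmetric bases of the two eigenspaces. Taking the Schur complement, we find a constant $C\ne0$ such that
\begin{equation}\label{schur}
\det(M(s)-\Omega_0)=Cs^d\det\big[\langle\cL'(0)v^{(i)},v^{\#(j)}\rangle\big]_{i,j=1}^d+O(s^{d+1}).
\end{equation}
For $m=2$, the squared difference of the two eigenvalues is
\[
\Delta=(\tr(M-\Omega_0))^2-4\det(M-\Omega_0).
\]
By \eqref{schur},
\begin{equation}\label{nondeg2}
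\Delta'(0)\ne0\quad\Longleftrightarrow\quad d=1\ \text{ and }\ \langle\cL'(0)v,v^\#\rangle\ne0 .
\end{equation}
The right side is the hypothesis of the main theorem of \cite{CP}. When it holds, we speak of a {\em non-degenerate instability bifurcation}.

\begin{theorem}\label{th-1}
Let an analytic family have an eigenvalue $\Omega_0\in\cG$ with arbitrary multiplicities $m$ and $d$ at $s=0$.
\begin{enumerate}
\item[(a)] Let $s$ be small, and suppose that the real eigenvalues $\Omega_1<\dots<\Omega_n$ near $\Omega_0$ are simple. Then
\[
\sig(\Omega_{j+1})=-\sig(\Omega_j),\qquad 1\le j<n.
\]
If $d=1$, the signs of \eqref{K} also alternate for any $\PT$-symmetric eigenvectors $v_j,v_j^\#$ that converge to common nonzero limits $v,v^\#$ as $s\to0$.
\item[(b)] Suppose that $m>d$ and
\begin{equation}\label{nondeg}
\det\big[\langle\cL'(0)v^{(i)},v^{\#(j)}\rangle\big]_{i,j=1}^d\ne0 .
\end{equation}
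Then non-real eigenvalues exist near $\Omega_0$ for all small $s$ on at least one side of $s=0$. If $m=2$, the two eigenvalues are real and simple on the other side.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim in (a) follows from Lemma~\ref{lem-sign}. If $d=1$, we can choose $e$ in \eqref{orient} continuously in $(s,\Omega)$ by Lemma~\ref{lem-frame}. The constants $c_j$ of the pairs $v_j,v_j^\#$ then converge to the constant $c\neq0$ of the pair $v,v^\#$. They all have the same sign, which proves the second claim.

For (b), suppose that the eigenvalues of $M(s)$ are real for all small $s$. The analytic function $\tr(M(s)-\Omega_0)^2$ is then nonnegative and vanishes at $s=0$, so it is $O(s^2)$. Hence every eigenvalue is $\Omega_0+O(s)$, and $\det(M(s)-\Omega_0)=O(s^m)$. This contradicts \eqref{schur}. On each side of $s=0$ the eigenvalues are convergent Puiseux series in $|s|$, and each series is real either for all small $|s|>0$ or for none. This gives the first claim. The second follows from \eqref{nondeg2}.
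\end{proof}

\begin{remark}
For $m=2$ and $d=1$ under \eqref{nondeg}, we recover the main theorem of \cite{CP} with the normalization used in its proof, where the eigenvectors have common limits. Conditions of the type \eqref{nondeg} are familiar from Lidskii's perturbation theory \cite{MBO}.
\end{remark}

\section{Deformations of the potential}
\label{sec-4}

Let $\cH$ be the real space of $\PT$-symmetric functions $h\in C_c^\infty(\R)$ whose support contains neither the origin nor a zero of $\Phi$. For $h\in\cH$ we set
\begin{equation}\label{deform}
\Phi_h=e^h\Phi,\qquad
U_h=U+h''+(h')^2+2h'\Phi'/\Phi+g(|\Phi_h|^2-|\Phi|^2).
\end{equation}
This pair satisfies \ref{A1} and \ref{A2} with the same $\mu$ and the same gaps. It depends analytically on $h$ in every finite-dimensional subspace of $\cH$.

Fix an interval $J=[x_-,x_+]\subset(0,\infty)$ without zeros of $\Phi$. Let $\cH_J$ consist of those $h\in\cH$ that are supported in the interior of $J\cup(-J)$. On $J$ we use the variables
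\[
y=Y/\Phi_h,\quad z=Z/\bar\Phi_h,\quad p=\Phi_h^2y',\quad q=\bar\Phi_h^2z'.
\]
By \eqref{stat}, the spectral problem for $u=(y,z,p,q)^T$ becomes
\begin{equation}\label{control}
u'=B(\beta(\Phi_h))u,\qquad \beta(\phi)=(\phi^{-2},\phi^2,\phi^2|\phi|^2),
\end{equation}
where $B$ is the following real-linear function of $b\in\C^3$:
\[
B(b)=\begin{bmatrix}0&0&b_1&0\\0&0&0&\bar b_1\\
-\Omega b_2-gb_3&-gb_3&0&0\\-g\bar b_3&\Omega\bar b_2-g\bar b_3&0&0\end{bmatrix}.
\]
No derivatives of $h$ occur in \eqref{control}, so the system makes sense for $h\in L^\infty(J)$.

Let $\cR$ be a closed rectangle in $\{\Re\Omega>0\}$, symmetric about the real axis. Let $\cA$ be the uniform closure on $\cR$ of the polynomials in $\Omega$. The transfer matrix of \eqref{control} from $x_-$ to $x_+$ is an element $T[h]$ of $SL_4(\cA)$.

\begin{lemma}\label{lem-lie}
The smallest closed real Lie subalgebra $\mathfrak h$ of $\mathfrak{sl}_4(\cA)$ that contains all $B(b)$ is $\mathfrak{sl}_4(\cA)$.
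\end{lemma}

\begin{proof}
For $X\in\mathfrak{sl}_2(\R)$, let $X^{(1)}$ and $X^{(2)}$ denote $X$ acting on $(y,p)$ and on $(z,q)$. For a polynomial $f$ put
\[
f^\dagger(\Omega)=\overline{f(-\bar\Omega)},\qquad X_f=fX^{(1)}+f^\dagger X^{(2)}.
\]
Then $[X_f,\tilde X_{\tilde f}]=[X,\tilde X]_{f\tilde f}$. Writing $E_{ij}$ for matrix units, we have $B(b_1,0,0)=(E_{12})_{b_1}$ and $B(0,b_2,0)=(E_{21})_{-b_2\Omega}$. Their brackets give $X_{a\Omega}$ for all $X$ and all $a\in\C$. Further brackets give $X_f$ for all $f$ with $f(0)=0$.

The rectangles $\cR$ and $-\cR$ are disjoint and do not contain zero. By Runge's theorem, the pairs $(f,f^\dagger)$ with $f(0)=0$ are dense in $\cA\times\cA$. Hence $\mathfrak h$ contains $\cA X^{(1)}$ and $\cA X^{(2)}$ for all $X$.

From $B(0,0,b_3)$ we now obtain $b_3E_{32}+\bar b_3E_{41}\in\mathfrak h$. The bracket with $f(E_{33}-E_{11})$ multiplies this matrix by $f\in\cA$. The choices $b_3=1$ and $b_3=i$ show that $\mathfrak h$ contains $\cA E_{32}$ and $\cA E_{41}$. Together with $\cA E_{13}$ and $\cA E_{24}$, these generate $\mathfrak{sl}_4(\cA)$.
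\end{proof}

\begin{lemma}\label{lem-control}
Let $\Sigma\subset\R^n$ be compact and convex with $0\in\Sigma$. Let $G:\Sigma\to SL_4(\cA)$ be continuous with $G(0)=T[0]$. Then $G$ is a uniform limit of maps $s\mapsto T[h_s]$, where $s\mapsto h_s$ is a smooth map into a finite-dimensional subspace of $\cH_J$ and $h_0=0$.
\end{lemma}

\begin{proof}
We call such limits {\em attainable}. They form a closed set. We call a family of functions on $J$ {\em tame} if it is uniformly bounded and continuous in $s\in\Sigma$ with values in $L^1(J)$.

{\em Step 1. If $h_s$ is tame and $h_0=0$, then $T[h_s]$ is attainable.} Take a fine smooth partition of unity $\chi_j$ on $\Sigma$ and points $s_j\in\operatorname{supp}\chi_j$, with $s_0=0$ and $\chi_0(0)=1$. Cut off and mollify $h_{s_j}$ to get $\tilde h_j\in\cH_J$. The family $\sum_j\chi_j(s)\tilde h_j$ has the same bound as $h_s$ and is uniformly close to it in $L^1(J)$. The claim follows from Gronwall's inequality.

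{\em Step 2. If $b_s:J\to\C^3$ is tame and $b_0=\beta(\Phi)$, then the transfer matrix of $u'=B(b_s)u$ is attainable.} For $\phi^2=\rho e^{i\vartheta}$, a nonzero real-linear functional of $\beta(\phi)$ has the form
\[
\Re\big[e^{i\vartheta}(a_1\rho^{-1}+a_2\rho+a_3\rho^2)\big],\qquad (a_1,a_2,a_3)\neq0.
\]
It is unbounded above. Thus the convex hull of the range of $\beta$ is all of $\C^3$.

The componentwise quotients $w_s=b_s/\beta(\Phi)$ take values in the interior of a large simplex, and $w_0=\beta(1)$. Subdivide the simplex by joining its faces to the point $\beta(1)$, and write each of its vertices as a convex combination of values of $\beta$. Barycentric coordinates then give numbers $c_0=0,c_1,\dots,c_r\in\C$ and Lipschitz functions $t_j\ge0$ with
\[
\sum_jt_j(w)=1,\qquad \sum_jt_j(w)\beta(e^{c_j})=w,\qquad t_0(\beta(1))=1 .
\]
Divide $J$ into equal cells. In each cell $I$, let $h_s$ take the values $c_0,\dots,c_r$ on consecutive intervals of lengths $\int_It_j(w_s)\,dx$. This family is tame and $h_0=0$. Since $\beta$ is multiplicative and $\beta(\Phi)$ is continuous, the function
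\[
R_s(x)=\int_{x_-}^x\big[B(\beta(e^{h_s}\Phi))-B(b_s)\big]dx'
\]
tends to zero uniformly in $(s,x,\Omega)$ as the cells shrink. Let $\Psi$ and $\tilde\Psi$ be the fundamental matrices for $b_s$ and $h_s$. They satisfy $(\Psi^{-1}\tilde\Psi)'=\Psi^{-1}R_s'\tilde\Psi$, and $\Psi^{-1}$, $\tilde\Psi$ have uniformly bounded derivatives. Integration by parts gives $\Psi^{-1}\tilde\Psi\to I$ uniformly. Now Step 1 applies.

{\em Step 3.} Let $\Gamma$ be the closed subgroup of $C(\Sigma,SL_4(\cA))$ generated by the maps $\exp(f(s)B(b))$, where $b\in\C^3$ and $f$ is real and continuous with $f(0)=0$. Add the constants $\varepsilon^{-1}f_j(s)b^{(j)}$ to $\beta(\Phi)$ on finitely many consecutive intervals of length $\varepsilon$ that end at $x_+$. As $\varepsilon\to0$, the transfer matrix converges uniformly to $\prod_j\exp(f_jB(b^{(j)}))\,T[0]$. By Step 2, every element of $\Gamma\, T[0]$ is attainable.

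{\em Step 4.} Consider the set of $X\in\mathfrak{sl}_4(\cA)$ such that $\exp(fX)\in\Gamma$ for all $f$ as above. Every such $f$ is the product of $|f|^{1/2}$ and $|f|^{1/2}\sign f$. Hence the formulas
\[
e^{X+X'}=\lim_{n\to\infty}(e^{X/n}e^{X'/n})^n,\qquad
e^{[X,X']}=\lim_{n\to\infty}(e^{X/n}e^{X'/n}e^{-X/n}e^{-X'/n})^{n^2},
\]
which hold in any Banach algebra, show that this set is a closed real Lie algebra. By Lemma~\ref{lem-lie} it is $\mathfrak{sl}_4(\cA)$. A partition of unity and the first formula now give $\exp X(s)\in\Gamma$ for every continuous $X:\Sigma\to\mathfrak{sl}_4(\cA)$ with $X(0)=0$. Finally, $G(s)G(0)^{-1}$ is the product of the maps $G(js/n)G((j-1)s/n)^{-1}$, $1\le j\le n$. For large $n$ each factor is close to the identity and so has the form $\exp X(s)$.
\end{proof}

For the potential $U_h$ we always choose the basis $e_1,e_2$ that coincides with the undeformed basis for large $x$. We write $F_h=[\mathbf e_1,\mathbf e_2]$, $N_h$ and $\cE_h$ accordingly. If $h\in\cH$ vanishes near $x_\pm$, then
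\begin{equation}\label{frame}
F_h(\Omega)=C(\Omega)\,T[h](\Omega)^{-1}F_+(\Omega).
\end{equation}
Here $F_+$ is the $4\times2$ matrix of rank two formed by the data at $x_+$, and the invertible matrix $C$ carries data from $x_-$ to the origin. Neither changes when an element of $\cH_J$ is added to $h$.

\begin{lemma}\label{lem-regular}
For every $\Omega_0\in\cG$ there are $h_J\in\cH_J$, a finite-dimensional space $\mathcal K_J\subset\cH_J$, and a real-analytic function $\chi_J$ on $\R^2$ with $\chi_J(1,\Omega_0)\neq0$ that have the following property. Let $\Omega$ be real and near $\Omega_0$, let $\chi_J(\tau,\Omega)\ne0$, and let $h\in\cH$ coincide with $\tau h_J$ near $J$. Then the derivatives of $N_h(\Omega)$ in the directions of $\mathcal K_J$ fill the space of real $4\times4$ matrices.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_{30}$ be a real basis of $\mathfrak{sl}_4(\C)$. Apply Lemma~\ref{lem-control}, with $\Omega_0\in\cR$, to $G(s)=\exp(\sum s_jX_j)T[0]$ on a small ball in $\R^{30}$. The smooth map $s\mapsto T[h_s](\Omega_0)$ is uniformly close to a local parametrization of $SL_4(\C)$. By Brouwer's theorem its image contains an open set. By Sard's theorem its derivative has rank $30$ at some point $s$.

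Let $h_J=h_s$, and let $\mathcal K_J$ be spanned by the functions $\partial_{s_j}h_s$ at this point. Define $\chi_J(\tau,\Omega)$ as the real Gram determinant of the derivatives of $T[\,\cdot\,](\Omega)$ at $\tau h_J$ in these thirty directions. Where $\chi_J\ne0$, the derivatives span the tangent space of $SL_4(\C)$. This group acts transitively on the complex $4\times2$ matrices of rank two, so the claim follows from \eqref{frame} and \eqref{N}.
\end{proof}

\section{Necessary and sufficient condition of the instability bifurcation}
\label{sec-5}

In this section only, we impose a condition at infinity.

\begin{assumption}\label{A3}
We have $V(x)-\mu\sim k(x)^2$ as $x\to+\infty$, where either $k$ is a positive constant, or $k$ is a $C^1$ function with $k\to+\infty$ and $k'=o(k^2)$.
\end{assumption}

\begin{remark}
The first case includes all potentials with $V\to0$ and $\mu<0$, such as the Scarf II potential, and then $\cG=(0,k^2)$. The second case includes $V=|x|^a$ for every $a>0$, and then $\cG=(0,\infty)$.
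\end{remark}

Let $\cL_h'$ be the derivative of $\cL$ along the deformation $sh$ at $s=0$. The next lemma shows that the pairing in \eqref{nondeg2} cannot vanish for all deformations.

\begin{lemma}\label{lem-rank}
Assume \ref{A3}. Let $v$ and $v^\#$ be any nonzero $\PT$-symmetric eigenvector and adjoint eigenvector for $\Omega\in\cG$. Then $\langle\cL_h'v,v^\#\rangle\ne0$ for some $h\in\cH$.
\end{lemma}

\begin{proof}
{\em Step 1. The first variation.} Write $v=(Y,Z)$, $\overline{v^\#}=(P,Q)$, $D=\partial_x-\Phi'/\Phi$ and $\bar D=\partial_x-\bar\Phi'/\bar\Phi$. From \eqref{deform},
\[
\cL_h'+[\cL,\diag(h,\bar h)]=-2\diag(h'D,\bar h'\bar D)
-g(h+\bar h)\begin{bmatrix}|\Phi|^2&\Phi^2\\\bar\Phi^2&|\Phi|^2\end{bmatrix}.
\]
The commutator does not contribute to the pairing of $v$ with $v^\#$. The $\PT$-symmetry and an integration by parts give
\[
\langle\cL_h'v,v^\#\rangle=-4\Re\int_0^\infty h'\,\Theta\,dx,
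\]
where
\begin{equation}\label{Theta}
\Theta=P\,DY+\overline{Q\,\bar DZ}
+g\Re\int_x^\infty(\Phi P+\bar\Phi Q)(\bar\Phi Y+\Phi Z)\,dx'.
\end{equation}
Suppose that the lemma is false. Then $\Theta$ is constant on every interval of $(0,\infty)$ without zeros of $\Phi$. Step 2 shows that $\Phi\neq0$ for large $x$ and that $\Theta\to0$. Hence $\Theta=0$ for large $x$.

{\em Step 2. Solutions at infinity.} We say that $F$ has {\em rate} $\nu\in\R$ if $F'/F=-(\nu+o(1))k$ as $x\to+\infty$. Rates add under multiplication, and $k$ has rate zero. If $\nu>0$, then $F\to0$ and $(F/k)'\sim-\nu F$, so
\begin{equation}\label{int}
\int_x^\infty F\sim\frac{F}{\nu k},\qquad \int_x^\infty|F|\sim\frac{|F|}{\nu k}.
\end{equation}
Put $\theta=\lim\Omega/k^2\in[0,1)$, $\kappa_{1,2}=\sqrt{1\mp\theta}$, $r_j=1+\kappa_j$, and
\[
H_{1,2}=-\partial_x^2+U-\mu-g|\Phi|^2\mp\Omega .
\]
Perron's theorem \cite[Ch.~IV]{Coppel} states that $u''+au'=bu$, with continuous complex coefficients $a\to0$ and $b\to\kappa^2>0$, has solutions with $u'/u\to\pm\kappa$. We apply it in the variable $\int k\,dx$. It follows that $\Phi$ has rate $1$ and that $H_j\phi_j=0$ has a solution of rate $\kappa_j$. Integration of the derivative of the Wronskian gives
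\begin{equation}\label{Dphi}
D\phi_{1,2}=\pm\frac{\Omega}{\Phi}\int_x^\infty\Phi\phi_{1,2}
\sim\pm\frac{\Omega\,\phi_{1,2}}{r_{1,2}\,k}.
\end{equation}

A right inverse of $H_j$ is
\[
\mathcal V_jf(x)=-\phi_j(x)\int_x^\infty\phi_j(t)^{-2}\int_t^\infty\phi_jf\;dt .
\]
Let $F$ have rate $\nu>\kappa_j$. By \eqref{int}, $|f|\le|F|$ implies $\mathcal V_jf=O(F/k^2)$ and $(\mathcal V_jf)'=O(F/k)$, while $f\sim F$ implies
\[
\mathcal V_jf\sim-\frac{F}{(\nu^2-\kappa_j^2)k^2},\qquad(\mathcal V_jf)'\sim-\nu k\,\mathcal V_jf .
\]
The system \eqref{spec} reads
\[
H_1Y=g|\Phi|^2Y+g\Phi^2Z,\qquad \bar H_2Z=g|\Phi|^2Z+g\bar\Phi^2Y .
\]
We invert the left sides by $\mathcal V_1$ and $\bar{\mathcal V}_2$, with the free term $(\phi_1,0)$ or $(0,\bar\phi_2)$. Note that
\[
(2+\kappa_1)^2-\kappa_2^2=2r_1^2,\qquad (2+\kappa_2)^2-\kappa_1^2=2r_2^2 .
\]
In particular, $\Phi^2\phi_1$ and $\Phi^2\phi_2$ have rates larger than $\kappa_1$ and $\kappa_2$. For large $R$, the integral equations are therefore contractions on $[R,\infty)$ in the norms $\sup(|Y|+|Z|)/|\phi_j|$. We obtain a basis $(Y_j,Z_j)$ of $S(\Omega)$ with
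\begin{align*}
Y_1&=\phi_1+O(\Phi^2\phi_1/k^2), & DY_1&=D\phi_1+O(\Phi^2\phi_1/k),\\
Z_1&\sim-g\bar\Phi^2\phi_1/(2r_1^2k^2), & \bar DZ_1&\sim g\bar\Phi^2\phi_1/(2r_1k),\\
Y_2&\sim-g\Phi^2\bar\phi_2/(2r_2^2k^2), & DY_2&\sim g\Phi^2\bar\phi_2/(2r_2k),\\
Z_2&=\bar\phi_2+O(\Phi^2\phi_2/k^2), & \bar DZ_2&=\overline{D\phi_2}+O(\Phi^2\phi_2/k).
\end{align*}
The pair $(P,Q)$ solves the same system with the coupling coefficients $\Phi^2$ and $\bar\Phi^2$ interchanged. That system has a basis $(P_j,Q_j)$ of decaying solutions, described by the same formulas with this interchange. We write
\[
(Y,Z)=\sum_{j=1}^2a_j(Y_j,Z_j),\qquad (P,Q)=\sum_{j=1}^2b_j(P_j,Q_j).
\]

{\em Step 3. The products $A_1=a_1b_1$ and $A_2=\overline{a_2b_2}$ vanish.} Put $y_j=\phi_j/\Phi$. By \eqref{Dphi}, $y_{1,2}'/y_{1,2}\sim\pm\Omega/(r_{1,2}k)$. Substitution into $\Theta/\Phi^2=0$ gives
\begin{equation}\label{diag}
A_1y_1y_1'+A_2y_2y_2'
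=O\Big(\frac{|\Phi|^2}{k}\big(|A_1||y_1|^2+|y_1y_2|+|y_2|^2\big)\Big).
\end{equation}

Suppose first that $\int^\infty dx/k=\infty$. Then $y_2/y_1\to0$, and division of \eqref{diag} by $y_1^2/k$ gives $A_1=0$. The function $\Phi^2y_1/y_2$ has the positive rate $2+\kappa_1-\kappa_2$, so division by $y_2^2/k$ gives $A_2=0$.

Suppose next that $\varrho(x)=\int_x^\infty dt/(2k)$ is finite. Then $r_1=r_2=2$, and we can normalize $\phi_j$ so that $y_{1,2}=1\mp\Omega\varrho+o(\varrho)$. The leading order of \eqref{diag} gives $A_1=A_2$. L'H\^opital's rule shows that $k^{-2}/\varrho\to0$, so $\varrho$ has rate zero. By \eqref{Dphi} and \eqref{int},
\[
y_1y_1'+y_2y_2'=\frac{\Omega}{\Phi(x)^2}\int_x^\infty\Phi(t)^2\big[y_1(x)y_1(t)-y_2(x)y_2(t)\big]dt
\sim-\frac{2\Omega^2\varrho}{k}.
\]
Since $|\Phi|^2=o(\varrho)$, we again get $A_1=A_2=0$.

{\em Step 4. The mixed terms.} Both $v$ and $v^\#$ are nonzero, so two cases remain. If $a_2=b_1=0$, then $f=ga_1b_2\bar\Phi^2\phi_1\bar\phi_2/k$ is nonzero for large $x$, and \eqref{Theta} gives
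\[
\Theta=\frac1{2r_1}\Big(\bar f-\frac{\theta}{r_2^2}f\Big)+\frac{\Re f}{r_1+r_2}+o(|f|).
\]
If $a_1=b_2=0$, then $f=ga_2b_1\Phi^2\phi_1\bar\phi_2/k$ is nonzero for large $x$, and
\[
\Theta=\frac1{2r_2}\Big(f+\frac{\theta}{r_1^2}\bar f\Big)+\frac{\Re f}{r_1+r_2}+o(|f|).
\]
Since $0\le\theta/r_j^2<1$, in both cases the leading term is $C_1\Re f+iC_2\Im f$ with nonzero real constants $C_1$ and $C_2$. Hence $\Theta\ne0$ for large $x$, a contradiction.
\end{proof}

\begin{theorem}\label{th-2}
Assume \ref{A1}, \ref{A2} and \ref{A3}, and let $\Omega_0\in\cG$ be an eigenvalue. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The eigenvalue $\Omega_0$ is not simple.
\item[(ii)] There is an analytic family with $(U_0,\Phi_0)=(U,\Phi)$ which has, for all small $s>0$, a non-real eigenvalue that tends to $\Omega_0$ as $s\to0$.
\end{enumerate}
The family in (ii) can be chosen so that $U_s-U$ and $\Phi_s-\Phi$ are supported in a fixed compact set.
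\end{theorem}

\begin{proof}
If $m=1$, then $M(s)$ is a real number, so (ii) fails. Let $m\geq2$. Since $d\le2$, either $m>d$ or $m=d=2$.

{\em The case $m>d$.} The real matrices $[\langle\cL_h'v^{(i)},v^{\#(j)}\rangle]$ with $h\in\cH$ form a linear space. By Lemma~\ref{lem-rank} they have no common left or right null vector. A linear space of singular matrices of size at most two always has such a vector. Hence \eqref{nondeg} holds for some $h$, and Theorem~\ref{th-1} gives (ii) for one of the deformations $\pm sh$.

{\em The case $m=d=2$.} Write the matrix \eqref{M} as
\[
M(h)=\begin{bmatrix}\xi_0+\xi_1&\xi_2+\xi_3\\\xi_2-\xi_3&\xi_0-\xi_1\end{bmatrix},
\qquad\Delta(h)=4(\xi_1^2+\xi_2^2-\xi_3^2),
\]
where $\xi_1,\xi_2,\xi_3$ vanish at $h=0$. By the curve selection lemma \cite{Loj}, a point in the closure of a semi-analytic set is the initial point of an analytic curve that lies in the set for all small $s>0$. It is therefore enough to find a finite-dimensional subspace of $\cH$ in which $0$ belongs to the closure of $\{\Delta<0\}$. Suppose, on the contrary, that $\Delta\ge0$ near zero in every finite-dimensional subspace.

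The differentials at zero then satisfy $(d\xi_3)^2\le(d\xi_1)^2+(d\xi_2)^2$. We claim that $d\xi_1$ and $d\xi_2$ are independent. Otherwise, the traceless parts of all derivatives of $M$ at zero are multiples of one matrix with real eigenvalues. All these derivatives then have a common real eigenvector $v$. Since $\Omega_0$ is semi-simple, a nonzero real functional on $X$ that vanishes at $v$ has the form $\langle\cdot,\sigma_3v^\#\rangle$. By \eqref{Mprime}, the pair $v,v^\#$ contradicts Lemma~\ref{lem-rank}. Thus we can choose $\eta_1,\eta_2\in\cH$ with $\det[d\xi_i(\eta_j)]\ne0$.

Take disjoint intervals $J_1,J_2$ without zeros of $\Phi$, to the right of the supports of $\eta_1$ and $\eta_2$, and apply Lemma~\ref{lem-regular} to each. For small $\tau\in\R^2$, the implicit function theorem gives
\[
h(\tau)=\tau_1h_{J_1}+\tau_2h_{J_2}+s_1(\tau)\eta_1+s_2(\tau)\eta_2,\qquad h(0)=0,
\]
on which $\xi_1=\xi_2=0$. The inequality $\Delta\ge0$ forces $\xi_3=0$ there. Hence $\Omega(\tau)=\xi_0(h(\tau))$ is a semi-simple double eigenvalue for the potential $U_{h(\tau)}$.

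There are arbitrarily small $\tau$ such that $\chi_{J_i}(\tau_i,\Omega(\tau))\ne0$ for at least one $i$. Indeed, for every $\Omega$ near $\Omega_0$ the analytic functions $\chi_{J_i}(\cdot,\Omega)$ are not identically zero. If both expressions vanished on a small closed disc, every level set of the continuous function $\Omega(\tau)$ in that disc would be finite. This is impossible, because a finite set does not separate a disc.

Fix such $\tau$ and $i$, and let $\eta\in\mathcal K_{J_i}$. The matrix $N_{h(\tau)}(\Omega(\tau))$ has rank two. Let $N_1$ and $N_2$ be the real maps from its kernel to its cokernel induced by the derivatives of $N$ in $\Omega$ and in the direction $\eta$. The Schur complement gives
\[
\cE_{h(\tau)+\varepsilon\eta}(\Omega(\tau)+\omega)
=C\det(\omega N_1+\varepsilon N_2)+O(|\omega|^3+|\varepsilon|^3),\qquad C\ne0 .
\]
For $\varepsilon=0$ the zero is double, so $N_1$ is invertible. By Lemma~\ref{lem-regular} we can choose $\eta$ so that $N_1^{-1}N_2$ is a rotation by $\pi/2$. The quadratic part is then a nonzero multiple of $\omega^2+\varepsilon^2$. The two eigenvalues are $\Omega(\tau)\pm i\varepsilon+O(\varepsilon^2)$, so $\Delta<0$ for small $\varepsilon\neq0$.

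These points accumulate at zero in the finite-dimensional space spanned by $\eta_i$, $h_{J_i}$ and $\mathcal K_{J_i}$, $i=1,2$. This is the required contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{th-2} makes no exception for a real potential $U$ and an eigenvalue on whose eigenspace the energy is definite. The assumption $\Phi\neq0$ is essential. For $\Phi=0$ the problem is block diagonal, and a double eigenvalue formed by one simple eigenvalue of each block stays real.
\end{remark}

\section{Coalescence of adjacent eigenvalues}
\label{sec-6}

We now consider eigenvalues which need not be close to each other. Assumption \ref{A3} is not used.

\begin{theorem}\label{th-3}
Assume \ref{A1} and \ref{A2}. Let $\Omega_1<\Omega_2$ be adjacent simple eigenvalues in a gap, and let $J_0\subset(0,\infty)$ be any open interval. There are an analytic family $(U_s,\Phi_s)$, $0\le s\le1$, and a number $s_0\in(0,1)$ with the following properties.
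\begin{enumerate}
\item[(a)] The family starts at $(U,\Phi)$ and coincides with it outside $J_0\cup(-J_0)$.
\item[(b)] The continuations of $\Omega_1$ and $\Omega_2$ are real and simple for $s<s_0$.
\item[(c)] They undergo a non-degenerate instability bifurcation at $s_0$ and are non-real for $s>s_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Step 1. Preparation.} Choose a thin rectangle $\cR$ inside the neighborhood given by Lemma~\ref{lem-frame}, so that its interior contains $[\Omega_1,\Omega_2]$ and $\cR$ contains no other eigenvalue. Fix $\Omega_c\in(\Omega_1,\Omega_2)$ and disjoint compact intervals $J,J'\subset J_0$ without zeros of $\Phi$. Apply Lemma~\ref{lem-regular} to $J'$ and $\Omega_c$. There is an arbitrarily small $\tau>0$ such that $\chi_{J'}(\tau,\cdot)\ne0$ on an open interval $I_c\ni\Omega_c$.

We first deform linearly from $0$ to $\tau h_{J'}$. The two eigenvalues remain real and simple, on opposite sides of $\Omega_c$, and alone in $\cR$. In Steps 2 and 3 we take the resulting pair as $(U,\Phi)$.

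{\em Step 2. A model path.} Consider the ring of functions that are analytic near $\cR$ and real on the real axis. Every nonzero element is a real polynomial times a unit, so this ring is a principal ideal domain. Since $\cE$ has two simple zeros, the Smith form of $N$ is
\[
N=N_L\diag(1,1,1,p_0)N_R,\qquad p_0=(\Omega-\Omega_1)(\Omega-\Omega_2),
\]
with $N_L$ and $N_R$ invertible over this ring. Let $p_t$, $0\le t\le1$, be monic real quadratic polynomials whose roots first move monotonically along the real axis to $\Omega_c$ and then move vertically to $\Omega_c\pm i\varepsilon$. Put
\[
N^t=N_L\diag(1,1,1,p_t)N_R,\qquad F^t=N^t\Xi,\qquad
\Xi=\begin{bmatrix}1&i&0&0\\0&0&1&i\end{bmatrix}^T,
\]
so that $F^0=[\mathbf e_1,\mathbf e_2]$.

At a root $\Omega$ of $p_t$, the kernel of $N^t$ is spanned by the last column of $N_R(\Omega)^{-1}$. This column is real for real $\Omega$, and the range of $\Xi$ contains no nonzero real vector. Hence, if $\varepsilon$ is small, $F^t$ has rank two on all of $\cR$ for every $t$.

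It follows that $F^t=G_tF^0$ for a continuous path $G_t$ in $SL_4(\cA)$ with $G_0=I$. To see this, fix $t$ and use the Smith form over the complex analytic functions to complete $F^t$ to an invertible analytic $4\times4$ matrix. The same two extra columns complete $F^{t'}$ for $t'$ near $t$, and we can rescale the last column to keep the determinant independent of $t'$. The quotient of the two completed matrices lies in $SL_4(\cA)$ and carries $F^t$ to $F^{t'}$. Finitely many such steps cover $[0,1]$.

{\em Step 3. Realization by potentials.} Apply Lemma~\ref{lem-control} to the path $T[0]C^{-1}G_t^{-1}C$. By \eqref{frame}, we obtain a smooth path $h_t$ in a finite-dimensional subspace of $\cH_J$, with $h_0=0$, such that $F_{h_t}$ is as close to $F^t$ as we wish, uniformly in $t$ and $\Omega\in\cR$. Then $N_{h_t}$ is uniformly close to $N^t$ and has rank at least three. By Rouch\'e's theorem, $\cR$ contains exactly two eigenvalues for every $t$, and they are close to the roots of $p_t$. They can coincide only in $I_c$, and they are non-real at $t=1$.

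Their squared difference $\Delta(h)$ is real-analytic near this path. Let $t_*$ be the first zero of $\Delta(h_t)$, and let $\Omega_*\in I_c$ be the double eigenvalue. The determinant has nonzero differential at a matrix of rank three. By Step 1 and Lemma~\ref{lem-regular}, there is $\eta\in\cH_{J'}$ in whose direction $\cE_h(\Omega_*)$ has nonzero derivative at $h_{t_*}$. In $\cR$, the function $\cE_h$ is a nonvanishing factor times $(\Omega-\hat\Omega(h))^2-\Delta(h)/4$, where $\hat\Omega$ is the mean of the two eigenvalues. Hence the derivative of $\Delta$ in the direction $\eta$ is nonzero. We may take it negative near $h_{t_*}$.

On a short interval ending at $t_*$, replace $h_t$ by $h_t-a(t)\eta$, where $a$ increases from $0$ to a small $a_0>0$. Then $\Delta>0$ along the modified path up to and including $t_*$. Continue with the segment $h_{t_*}+a\eta$, $-a_0\le a\le a_0$, and put the segment from Step 1 in front. After reparametrization we have a $C^1$ path in a finite-dimensional subspace of $\cH$ along which $\Delta$ has exactly one zero, and this zero is simple. A sufficiently close polynomial approximation in $C^1$ with the same initial point has the same property. By \eqref{nondeg2}, it defines the required family.
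\end{proof}

\begin{corollary}\label{cor}
Let a sign be assigned to every simple eigenvalue in $\cG$, for every pair $(U,\Phi)$ satisfying \ref{A1} and \ref{A2}. Suppose that the sign is constant along analytic families as long as the eigenvalue is simple. Then the following are equivalent:
\begin{enumerate}
\item[(i)] the two eigenvalues entering any non-degenerate instability bifurcation have opposite signs;
\item[(ii)] any two adjacent simple eigenvalues have opposite signs.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{th-3} shows that (i) implies (ii). The converse holds because the two eigenvalues are adjacent just before the bifurcation.
\end{proof}

Thus, on a gap in which all eigenvalues are simple, a signature that satisfies (i) agrees with Definition~\ref{def-sig} up to one common sign.

\section{Example with equal Hamiltonian signatures}
\label{sec-7}

In Section 2 of \cite{CP}, the sign of \eqref{K} is fixed by taking $v^\#=v$ at $\gamma=0$ and continuing in $\gamma$. This sign need not alternate. We show that it violates the necessary condition even when $V$, $W$ and $\mu$ are fixed and only $\gamma$ varies.

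\begin{theorem}\label{th-4}
For either sign of $g$ there are an even $V\in C_c^\infty(\R)$, an odd $W\in C_c^\infty(\R)$, numbers $\mu<0$ and $0<\gamma_0<\gamma_*$, and an analytic branch of nonzero $\PT$-symmetric states $\Phi_\gamma\in H^2(\R)$, $|\gamma|<\gamma_*$, with the following property. Two eigenvalues in $(0,|\mu|)$ are simple for $0\le\gamma<\gamma_0$, their Krein quantities continued from $\gamma=0$ are both positive, and they undergo a non-degenerate instability bifurcation at $\gamma_0$.
\end{theorem}

\begin{proof}
Take an even function $q\le0$ in $C_c^\infty(\R)$, so shallow that $-\partial_x^2+2q$ and $-\partial_x^2+q$ each have exactly one negative eigenvalue. Denote these eigenvalues by $\epsilon_0<\epsilon_1$. For large $l$, put
\[
V(x)=2q(x)+q(x-l)+q(x+l),\qquad W(x)=q(x-l)-q(x+l).
\]
The following facts about distant wells are standard consequences of the IMS localization formula \cite{CFKS} and the min-max principle. As $l\to\infty$, the three lowest eigenvalues $\mu_0<\mu_1<\mu_2$ of $L_0$ tend to $\epsilon_0,\epsilon_1,\epsilon_1$, and the rest of the spectrum lies above $\epsilon_1/2$. The real normalized eigenfunction $\psi_0$ approaches the ground state of the central well. The eigenfunctions $\psi_1$ and $\psi_2$ approach the odd and even combinations of the ground states of the outer wells.

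Hence $\delta=\mu_2-\mu_1$ is positive and tends to zero, while $w=\langle W\psi_1,\psi_2\rangle$ and $\int\psi_0^4$ stay away from zero. The potentials are uniformly bounded, and the other spectral distances stay away from zero. All estimates below are therefore uniform in $l$.

Substitute $\Phi=\sqrt a\,u$ with $\langle u,\psi_0\rangle=1$ into \eqref{stat}:
\[
(L_0+i\gamma W-ga|u|^2-\mu)u=0 .
\]
The implicit function theorem in the real space of $\PT$-symmetric $H^2$ functions gives analytic $u(a,\gamma)$ and $\mu(a,\gamma)$ on a fixed neighborhood of the origin, with uniformly bounded derivatives. Since $\langle W\psi_0,\psi_0\rangle=0$,
\[
\mu(a,\gamma)=\mu_0-ga\int\psi_0^4\,dx+O(a^2+\gamma^2).
\]
Fix $\mu=\mu_0-g\delta^{3/2}$ and $\gamma_*=\delta/|w|$. For $|\gamma|\le\gamma_*$ we solve for $a$ and obtain an analytic function with
\[
a(\gamma)=\frac{\delta^{3/2}}{\int\psi_0^4\,dx}+O(\delta^2)>0,\qquad a'(\gamma)=O(\delta).
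\]
This defines the branch $\Phi_\gamma$. With errors measured in the operator norm,
\[
\sigma_3\cL=\sigma_3(L_0-\mu)+i\gamma W+O(\delta^{3/2}),\qquad
\partial_\gamma(\sigma_3\cL)=iW+O(\delta).
\]

The eigenvalues $\mu_1-\mu$ and $\mu_2-\mu$ of the self-adjoint operator $\sigma_3(L_0-\mu)$ are uniformly separated from the rest of its spectrum. We use \eqref{M} for this pair of eigenvalues, with $\sigma_3(L_0-\mu)$ in place of $A(0)$. Here $\Lambda=I+O(\delta)$ and $\partial_\gamma\Lambda=O(1)$. In the $\PT$-symmetric basis $(i\psi_1,0)$, $(\psi_2,0)$ we get
\[
M=\begin{bmatrix}\mu_1-\mu&\gamma w\\-\gamma w&\mu_2-\mu\end{bmatrix}+O(\delta^{3/2}),\qquad
\partial_\gamma M=\begin{bmatrix}0&w\\-w&0\end{bmatrix}+O(\delta).
\]
Consequently,
\[
\Delta(\gamma)=\delta^2-4w^2\gamma^2+O(\delta^{5/2}),\qquad
\Delta'(\gamma)=-8w^2\gamma+O(\delta^{3/2}).
\]
For large $l$, the function $\Delta$ is positive at $\gamma=0$ and has exactly one zero $\gamma_0\sim\delta/(2|w|)$ in $[0,\gamma_*]$. This zero is simple, so the bifurcation is non-degenerate by \eqref{nondeg2}.

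At $\gamma=0$ both normalized eigenvectors are close to the span of $(\psi_1,0)$ and $(\psi_2,0)$. Thus $K=\|Y\|^2-\|Z\|^2>0$ for both. By Lemma~\ref{lem-sign}, $K$ does not vanish while the eigenvalue is simple. Both continued quantities therefore remain positive on $[0,\gamma_0)$.
\end{proof}

\begin{remark}
This example satisfies all hypotheses of the main theorem of \cite{CP}. It does not conflict with the expansions in the proof of that theorem. Those expansions normalize the eigenvectors at $\gamma_0$, and the example shows that this normalization can differ from the one continued from $\gamma=0$. By Theorem~\ref{th-1}, if the two continued unit eigenvectors are chosen to have the same limit at $\gamma_0$, then the two continued unit adjoint eigenvectors have opposite limits.
\end{remark}

\section{Discussion}
\label{sec-8}

The necessary condition of opposite Krein signatures holds at every coalescence in a gap, once the adjoint eigenvector is oriented by \eqref{orient}. Its predictive value is, however, much smaller than in Hamiltonian systems. The oriented signature alternates, and by Corollary~\ref{cor} so does every other signature for which the condition is valid. For decaying and confining potentials, the criterion of strong stability is simplicity of the eigenvalue rather than definiteness of a quadratic form.

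Three questions are not settled here. First, Theorem~\ref{th-2} relies on \ref{A3} through Lemma~\ref{lem-rank}. We have not proved it for periodic potentials, to which Theorems~\ref{th-1} and~\ref{th-3} do apply. Second, the deformations in Theorems~\ref{th-2} and~\ref{th-3} change both the real and the imaginary part of $U$. Narrower classes of potentials may have selection rules of their own, as the real potentials do. Third, we have not treated eigenvalues at the origin or in the essential spectrum.

\end{document}
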